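\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dtwo}{\operatorname{det}_2}
\begin{document}
\title{THE GENERIC LIMIT OF ITERATIVE TIME REVERSAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compactly supported acoustic scatterer lies in one half-space and is probed
from the other by iterative time reversal. To what do the iterates converge?
Cheney, Isaacson and Lassas showed that band-limited iterates tend to a finite
sum of time-harmonic waves, and asserted that generically the sum has one term.

We show that this assertion is false, and we determine the generic limit. For
an open dense set of scatterers there are two cases. If no wave in the band is
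totally reflected, the limit has one frequency. Otherwise it contains every
frequency of total reflection, and these frequencies survive small
perturbations of the scatterer. The second case occurs even for arbitrarily
weak smooth scatterers. The number of such frequencies in a band of width $B$
is $O(B^3)$, and this order is attained in every $L^{3/2}$ neighborhood of
every scatterer. We also find the shape of the iterated pulse and the rate of
convergence.

What happens if there is no band limit? We show that every nontrivial scatterer
of class $C^2$ then has distinguishability exactly one: it sends back all but
an arbitrarily small fraction of the energy of a suitable incident wave.
\end{abstract}

\section{Introduction}

This paper is concerned with the question ``Does a time-reversal mirror select
one frequency?'' The mirror records the wave that comes back from a hidden
object, reverses it in time, and sends it in again. Repetition favors the
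incident waves that return the most energy. One would like to know which waves
these are, and how fast they emerge.

At a fixed frequency this process was analyzed in \cite{PF} and \cite{MNW}.
The time-dependent problem for a half-space was treated by Cheney, Isaacson and
Lassas \cite{CIL}. Their main result (Theorem 2 and Corollary 1 there) says
that, within a finite band, the normalized iterates converge as distributions
to a finite sum of time-harmonic waves. They state, without proof, that in the
generic case only one frequency remains. Later work treats electromagnetic
waves \cite{CK}, point scatterers \cite{KCM}, and modified iterations designed
for imaging \cite{BKLS}. We know of no proof or disproof of the statement about
the generic case.

The statement is plausible because the largest eigenvalue of the time-reversal
operator should not reach the same maximum at two frequencies except by
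accident. This eigenvalue, however, has the ceiling $1$, and it can touch the
ceiling in a stable way. The mechanism is known in other settings. For systems
with finitely many channels, Kang and Genack \cite{KG} observed that the zeros
of the determinant of the transmission matrix are real or occur in conjugate
pairs; see also \cite{AP}. Exact zeros of transmission in single-mode
waveguides were established by Chesnel and Nazarov \cite{CN}. In free space
there are infinitely many channels, and we use instead a determinant built from
one of Faddeev's Green's functions \cite{F}. What is new here is the existence
and counting of its real zeros, the proof that they are generically the only
obstruction to a single frequency, and the result on unlimited bandwidth.

Section 2 sets up the problem. Section 3 gives a weak scatterer that reflects
some wave totally. Section 4 describes the results, and Section 5 lists what
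remains open. The theorems are stated and proved in three appendices.

\section{Basic Concepts}

\subsection{The Media}

We take the background speed to be $1$ and put $q=c^{-2}-1$, so that the wave
equation is
\begin{equation}
(1+q)\partial_t^2U-\Delta U=0. \label{wave}
\end{equation}
Fix an open ball $\Omega$ whose closure lies in $\{x_3<0\}$. A {\it medium} is
a real bounded function $q$, compactly supported in $\Omega$, with
$\operatorname{ess\,inf}q>-1$. The words open, dense and distance refer to the
$L^{3/2}$ norm unless we say otherwise. An open set of media is then also open
in the supremum norm.

\subsection{The Scattering Operator}

A free wave of finite energy can be written
\begin{equation}
U(t,x)=\int_{\mathbb R}\int_{S^2}f(k,\theta)e^{ik(\theta\cdot x-t)}
   k^2\,d\theta\,dk, \label{free}
\end{equation}
and its energy is a constant times $\int\|f(k)\|^2k^4dk$. We call $f$ its
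density. Define
\[
Ef(x)=\int_{S^2}e^{ik\theta\cdot x}f(\theta)\,d\theta,\qquad
G(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad \kappa=\frac{k^3}{8\pi^2}.
\]
We regard $E$ as a map into $L^2(\Omega)$, and we also write $G$ for
convolution with $G$ on $L^2(\Omega)$. The total field produced by the incident
field $Ef$ is $u_f=Ef+k^2Gqu_f$, and the scattering matrix is
\begin{equation}
S(k)=I+i\kappa E^*q(I-k^2Gq)^{-1}E. \label{S}
\end{equation}

We use the following standard facts \cite{Ki}, \cite{LP}, \cite{RS}. For real
$k$, the operator $I-k^2Gq$ is invertible and $S(k)$ is unitary. If $S(k)=I$
for some $k>0$, then $q=0$. A solution of $\Delta u+k^2(1+q)u=0$ in $\Omega$
that vanishes on an open set vanishes identically. A solution of (\ref{wave})
that is asymptotic to the free wave with density $f$ as $t\to-\infty$ has the
same energy as that wave, and is asymptotic to the free wave with density
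$S(k)f(k)$ as $t\to+\infty$.

Let $S^2_\pm$ be the hemispheres $\pm\theta_3>0$, let $P_\pm$ be multiplication
by their characteristic functions, and let $\mathcal H=L^2(S^2_-)$. The
reflection and transmission operators on $\mathcal H$ are
\[
R=P_+SP_-,\qquad T=P_-SP_-,\qquad R^*R+T^*T=I .
\]
The downgoing propagating waves of \cite{CIL} are the waves (\ref{free}) with
$f(k)\in\mathcal H$; the plane-wave coefficient used there is $f/|\theta_3|$.
Their flux is a constant times the energy, and the operator $PSP$ of \cite{CIL}
becomes $R$.

\subsection{The Iteration}

By \cite[Section 4 and Appendix A]{CIL}, two passes through the mirror multiply
the density by $a(k)=R(k)^*R(k)$. Real fields satisfy
$f(-k)=\overline{f(k)}$, so it is enough to consider the band $0\le k\le B$.
Apart from a scalar normalization, the $n$th iterate is the real wave $U_n$
with density
\[
f_n(k)=a(k)^nf_0(k),\qquad 0\le k\le B .
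\]
We put
\[
\lambda(k)=\|a(k)\|\le1,\qquad M=\max_{0\le k\le B}\lambda(k).
\]
The distinguishability of the medium from free space is the supremum of the
reflected fraction of the energy. It equals $M$ for fields in the band, and
$\sup_{k>0}\lambda(k)$ for arbitrary fields.

If $q\ne0$, then $M>0$. Indeed the kernel of $S(k)-I$ is analytic in both
directions, so $R(k)=0$ implies $S(k)=I$.

\subsection{Total Reflection}

We call $k$ a {\it frequency of total reflection} if $\lambda(k)=1$, that is,
if $T(k)$ has a kernel. To locate these frequencies we use the Green's function
\begin{align}
F(x)&=G(x)-\frac{ik}{8\pi^2}\int_{S^2_-}e^{ik\theta\cdot x}d\theta
   \label{F1}\\
 &=\frac{\cos k|x|}{4\pi|x|}-\frac{k}{16\pi^2}\int_{S^2}\sgn(\theta_3)
   \sin(k\theta\cdot x)\,d\theta \label{F2}
\end{align}
and the regularized determinant \cite{S}
\[
D(k)=D(k;q)=\dtwo(I-k^2Fq).
\]
By (\ref{F2}), $D$ is entire, even, and {\it real for real $k$}, and $D(0)=1$.
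It is defined for any bounded $q$ of compact support, is unchanged by
translations of $q$, and satisfies $D(k;q(\mu\,\cdot))=D(k/\mu;q)$. Lemma 1
below shows that its positive zeros are exactly the frequencies of total
reflection. A change of sign of $D$ cannot be removed by a small perturbation
of $q$.

\subsection{Regular Media}

A medium $q\ne0$ is {\it regular} for the band $[0,B]$ if it is of one of the
following types.

\medskip\noindent
{\bf Type I.} $M<1$; the maximum of $\lambda$ is attained at only one point
$k_1$; $M$ is a simple eigenvalue of $a(k_1)$; and either $k_1<B$ and
$\lambda''(k_1)<0$, or $k_1=B$ and $\lambda'(B)>0$.

\medskip\noindent
{\bf Type II.} $M=1$; $D(B)\ne0$; and the zeros of $D$ in $(0,B)$ are simple.

\section{Example: A Weak Scatterer with Total Reflection}

Consider a horizontal row of $n$ small balls of radius $r$, centered at the
points $(2\pi j,0,0)$, $j=1,\dots,n$. Let $\varphi$ be a sum of identical
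smooth bumps with $0\le\varphi\le1$, positive exactly on the open balls. We
take $k=1$.

The integral in (\ref{F2}) vanishes on the plane $x_3=0$. Its $x_3$ derivative
is $\int|\theta_3|\cos(\theta\cdot x)\,d\theta$. This is $O(1/(1+|x|))$, as one
sees by integrating by parts in the angle between $\theta$ and $x$. If $x$ and
$y$ lie in the balls, the integral term in $F(x-y)$ is therefore at most
$Cr/(1+|x-y|)$, while $\cos|x-y|\ge\cos2r$. So for a small fixed $r$,
independent of $n$,
\[
F(x-y)\ge\frac1{16\pi|x-y|}.
\]

Thus $\varphi^{1/2}F\varphi^{1/2}$ is a Hilbert--Schmidt operator with positive
kernel on the union of the balls. By Jentzsch's theorem
\cite[Theorem V.6.6]{Sch}, its spectral radius $\varrho$ is an algebraically
simple eigenvalue. The spectral radius is monotone in the kernel, so comparison
with the symmetric kernel gives
\[
\varrho\ge\Big(\int\varphi\Big)^{-1}\iint
  \frac{\varphi(x)\varphi(y)}{16\pi|x-y|}\,dx\,dy\ge c\log n .
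\]
The function $t\mapsto D(1;t\varphi)$ is positive on $[0,1/\varrho)$ and has a
simple zero at $1/\varrho$. For $t$ slightly larger, $q=t\varphi$ satisfies
\[
0\le q\le C/\log n,\qquad D(1;q)<0 .
\]
Since $D(0)=1$, the determinant has a zero of odd order in $(0,1)$. A dilation
and a translation move the scatterer into $\Omega$ without changing its
contrast.

\section{The Limit of the Iteration}

\paragraph{The generic case.}
For every $B$, the regular media form an open dense set. In fact any medium can
be made regular by a perturbation that is arbitrarily small in $C^\infty$
(Theorem 4). For a generic initial field, the limit of the iterates is a single
time-harmonic wave if the medium is of type I. If the medium is of type II, the
limit contains one time-harmonic wave for each zero of $D$ in $(0,B)$, and the
number of these zeros is locally constant (Corollary 1).

\paragraph{The number of frequencies.}
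The number of frequencies of total reflection in the band is at most $CB^3$ for
$B\ge1$, where $C$ depends only on $\Omega$ and a bound for $\|q\|_{3/2}$
(Theorem 1). Conversely, within distance $CN^{2/3}B^{-2}$ of {\it any} medium
there is an open set of media whose limit has at least $N$ frequencies
(Theorem 2 and Corollary 1). The exponent $3$ is therefore sharp, and in no
band is a single frequency generic. If $B$ may be taken large, arbitrarily many
frequencies also occur, stably, for smooth media of arbitrarily small contrast.

\paragraph{The rate.}
Theorem 3 holds for every nonzero medium. It strengthens the distributional
convergence of \cite{CIL} to locally uniform convergence, and it describes the
iterates in the energy norm. For a regular medium whose best frequencies are
interior to the band, $U_n$ is asymptotically a sum of Gaussian pulses of
duration proportional to $\sqrt n$. The fraction of its energy that is
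reflected is
\[
M\Big(1-\frac1{4n}+o(1/n)\Big).
\]

\paragraph{Unlimited bandwidth.}
If $q\ne0$ is of class $C^2$, then $\limsup_{k\to\infty}\lambda(k)=1$
(Theorem 5). Smoothness is needed only near the top or the bottom of the
scatterer. For such a medium, either $M=1$ for all large $B$, or the best
frequencies tend to infinity with $B$.

\section{Conclusions and Open Questions}

Iterative time reversal generically selects one frequency as long as the band
contains no frequency of total reflection. Once it contains such frequencies,
the process generically keeps all of them.

In \cite[Section 5]{CIL} it is asked whether distinguishability is a monotone
function of the medium when time-dependent fields are allowed. For $C^2$ media
and unlimited bandwidth, Theorem 5 answers this: the distinguishability from
free space is $1$ for every nonzero medium.

Three questions remain. We have not proved Theorem 5 for media that are merely
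bounded. We do not know whether every nonzero medium has a frequency of total
reflection. Finally, the perturbations that give the order $B^3$ are small in
$L^{3/2}$ but have high contrast. We do not know whether media with many
frequencies of total reflection are dense in the supremum norm, or whether one
fixed medium can attain the order $B^3$.

\appendix
\section{Appendix: Properties of $D$}

Throughout this appendix, $v=|q|^{1/2}$ and $w=v\sgn q$. Then $D=\dtwo(I-K)$
with $K=k^2vFw$. The facts we use about determinants and singular values $s_j$
can be found in \cite{S}.

\subsection{Relation to the Reflection Operator}

\begin{lemma}
For real $k$,
\begin{equation}
D(k)^2=|\dtwo(I-k^2Gq)|^2\,\det(I-a(k)), \label{Da}
\end{equation}
and the first factor on the right does not vanish. The function $D$ depends
continuously on the medium, locally uniformly in $k\in\mathbb C$. Near any
medium, $a(k)$ extends holomorphically to a fixed complex neighborhood of
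$[0,B]$, and depends continuously on the medium uniformly there.
\end{lemma}

Proof. By (\ref{F1}), $I-k^2Fq=(I-k^2Gq)(I+X)$, where
\[
X=i\kappa(I-k^2Gq)^{-1}EP_-E^*q
\]
is of trace class. Permuting the factors and using (\ref{S}), we get
$\det(I+X)=\det T$. Hence
\[
D=\dtwo(I-k^2Gq)\,\det T\,\exp\big(-i\kappa\tr(EP_-E^*q)\big).
\]
The trace equals $2\pi\int q$, which is real. Since $D$ is real and
$T^*T=I-a$, we obtain (\ref{Da}).

The maps $q\mapsto v$ and $q\mapsto w$ are continuous from $L^{3/2}$ to $L^3$.
For bounded $k$ and $x$, both $F$ and $G$ are $O(1/|x|)$. The
Hardy--Littlewood--Sobolev inequality therefore bounds the Hilbert--Schmidt
norms of $vFw$ and $vGw$ by $C\|v\|_3\|w\|_3$. The remaining assertions follow
from the continuity of $\dtwo$ in that norm and from the formula
$S=I+i\kappa E^*w(I-k^2vGw)^{-1}vE$. QED

\subsection{An Upper Bound for the Number of Zeros}

The method is the one used to count scattering poles \cite{Z}.

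\begin{theorem}
For $B\ge1$, the function $D$ has at most $CB^3$ zeros in the disc $|k|\le B$,
counted with multiplicity. The constant depends only on $\Omega$ and an upper
bound for $\|q\|_{3/2}$.
\end{theorem}

Proof. The entire function $\det(I-K^2)=D\cdot\dtwo(I+K)$ equals $1$ at $k=0$.
By Weyl's inequality, the logarithm of its modulus is at most $\Lambda(K)$,
where
\[
\Lambda(A)=\sum_j\log(1+s_j(A)^2).
\]
By Jensen's formula it suffices to prove that $\Lambda(K)\le C\rho^3$ for
$|k|\le\rho$ and $\rho\ge1$. Since $K$ is even, we may assume $\im k\ge0$. The
inequality $s_{2j-1}(A+A')\le s_j(A)+s_j(A')$ gives
$\Lambda(A+A')\le4\Lambda(A)+4\Lambda(A')$. We split $K$ into three parts and
estimate each.

The first part comes from the integral in (\ref{F1}). In
$e^{ik\theta\cdot x}e^{-ik\theta\cdot y}$, replace the first factor by its
Taylor polynomial of degree $l$. The resulting operator has rank at most
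$(l+1)^2$, and the error in the kernel is at most $e^{C\rho-l}$. Thus
$s_{(l+1)^2+1}\le Ce^{C\rho-l}$, and $\Lambda\le C\rho^3$ for this part.

Let $L$ be the diameter of $\Omega$. For $|x|<L$, the function $G$ agrees with
the $2L$-periodic function $(2L)^{-3}\sum m(\xi)e^{i\xi\cdot x}$, where
$\xi\in(\pi/L)\mathbb Z^3$ and
\[
m(\xi)=\int_0^Le^{ikr}\,\frac{\sin|\xi|r}{|\xi|}\,dr .
\]
Because $\im k\ge0$, we have $|m|\le C$, and for $|\xi|\ge1$
\[
|m(\xi)|\le C|\xi|^{-1}\big(1+\big||\xi|-|\re k|\big|\big)^{-1}.
\]

The second part consists of the terms with $|\xi|\le2\rho$. Each contributes an
operator of rank one and norm at most $C\rho^2|m(\xi)|$. We apply Rotfel'd's
inequality $\det(I+|A+A'|)\le\det(I+|A|)\det(I+|A'|)$ and group the $\xi$ into
shells of unit width. This gives
\[
\Lambda\le C\log(2\rho)+C\rho^2\sum_{1\le l\le2\rho}
 \Big[\log\Big(1+\frac{C\rho}l\Big)
 +\log\Big(1+\frac\rho{1+|l-|\re k||}\Big)\Big]\le C\rho^3 .
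\]

The third part consists of the terms with $|\xi|>2\rho$, for which
$|m|\le C(1+|\xi|^2)^{-1}$. By Cwikel's bound \cite{Cw}, multiplication by $v$
or $w$, as a map from $H^1(\Omega)$ to $L^2(\Omega)$, has singular values at
most $C\|v\|_3j^{-1/3}$. So this part has $s_j\le C\rho^2j^{-2/3}$, and again
$\Lambda\le C\rho^3$. QED

\subsection{Media with Many Real Zeros}

The first construction below uses the scaling limit familiar from the theory of
point interactions \cite{AGHH}.

\begin{theorem}
Let $N$ be a positive integer.

(a) For every medium $q$ and every $B>0$, there is a nonnegative
$h\in C_0^\infty(\Omega)$ with $\|h\|_{3/2}\le C_0N^{2/3}B^{-2}$ such that
$D(\cdot\,;q+h)$ changes sign at least $N$ times in $(B/2,B)$. Here $C_0$ is an
absolute constant.

(b) For every $\epsilon>0$, there is a smooth medium with $0\le q\le\epsilon$
for which $D$ changes sign at least $N$ times in $(0,\infty)$.
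\end{theorem}

Proof. If a medium is written as a finite sum $\sum w_jv_j$, its determinant is
that of the block operator $I-k^2[v_iFw_j]$. If the off-diagonal blocks tend to
zero in the Hilbert--Schmidt norm and the diagonal blocks converge up to
unitary equivalence, the determinant tends to the product of the limiting
diagonal determinants. We use this twice.

(a) Fix a nonnegative $\varphi\in C_0^\infty(\mathbb R^3)$, and let $A$ have
the kernel $\varphi(x)^{1/2}\varphi(y)^{1/2}/(4\pi|x-y|)$. Normalize $\varphi$
so that the largest eigenvalue of $A$ is $1$. This eigenvalue is simple by
Jentzsch's theorem, so $d(z)=\dtwo(I-zA)$ has a simple zero at $1$.

Choose $k_1,\dots,k_N$ in $(B/2,B)$ so that $D(k_j;q)\ne0$ and
$d(k_i^2/k_j^2)\ne0$ for $i\ne j$. At each step only finitely many values are
excluded. Choose distinct points $y_j\in\Omega$, and put
\[
h=\sum_{j=1}^Nh_j,\qquad h_j(x)=(k_jr)^{-2}\varphi\big((x-y_j)/r\big).
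\]
For small $r$ the supports are disjoint, so
$\|h\|_{3/2}^{3/2}=\|\varphi\|_{3/2}^{3/2}\sum k_j^{-3}$. This gives the stated
bound.

Take $v_0=v$, $w_0=w$, and $v_j=w_j=h_j^{1/2}$, and let $r\to0$. Since $q$ is
bounded, $|x|^{-2}$ is locally integrable, and $\|h_j\|_1=O(r)$, the
off-diagonal blocks have Hilbert--Schmidt norm $O(r^{1/2})$. Since
$rF(rx)=1/(4\pi|x|)+O(r)$, the $j$th diagonal block, after rescaling, tends to
$k_j^{-2}A$. Hence
\[
D(k;q+h)\to D(k;q)\prod_{j=1}^Nd(k^2/k_j^2).
\]
The limit has a simple zero at each $k_j$. So for small $r$ the real function
$D(\cdot\,;q+h)$ changes sign near each $k_j$.

(b) Section 3 gives a smooth $q_0$ with $0\le q_0\le\epsilon$ whose determinant
$D_0$ has a zero $k_0>0$ of odd order. Choose $\mu_1,\dots,\mu_N>0$ with
$D_0(k_0\mu_i/\mu_j)\ne0$ for $i\ne j$, and put
$q(x)=\sum q_0(\mu_j(x-y_j))$. For real $k$, $F(x)\to0$ as $|x|\to\infty$. So
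as the points $y_j$ move apart, $D(k;q)\to\prod D_0(k/\mu_j)$. This product
changes sign at each $\mu_jk_0$. Fix the $y_j$ far apart, and then dilate and
translate $q$ into $\Omega$. QED

\section{Appendix: Convergence of the Iterates}

\subsection{Pulse Shape and Rate}

Let $q\ne0$. The analytic function $\det(I-a(k)/M)$ equals $1$ at $k=0$, so
$\lambda$ attains $M$ at only finitely many points of $[0,B]$. By Rellich's
theorem \cite{K}, near these points the eigenvalues of $a(k)$ close to $M$ form
analytic branches $\mu_i(k)$, with analytic orthonormal eigenvectors $e_i(k)$.
The index $i$ runs over all these branches, and $k_i$ denotes the point where
$\mu_i=M$; the $k_i$ need not be distinct. No branch is constant, for otherwise
the determinant would vanish identically. Thus for $k\in[0,B]$ near $k_i$,
\[
\mu_i(k)=M\exp\big(-b_i|k-k_i|^{p_i}(1+O(k-k_i))\big),
\]
with $b_i>0$ and $p_i$ a positive integer. Let $p=\max p_i$ and
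$I_*=\{i:p_i=p\}$.

The next theorem refines the Laplace-type argument of
\cite[Appendix B]{CIL}.

\begin{theorem}
Let $f_0:[0,B]\to\mathcal H$ be continuous, and put
$\alpha_i=\langle f_0(k_i),e_i(k_i)\rangle$. For $r=1,2$,
\begin{equation}
\Big\|M^{-n}f_n-\sum_{i\in I_*}\alpha_ie^{-nb_i|k-k_i|^p}e_i(k_i)
 \Big\|_{L^r([0,B];\mathcal H)}=o(n^{-1/(rp)}). \label{shape}
\end{equation}
Locally uniformly in $(t,x)$,
\begin{equation}
n^{1/p}M^{-n}U_n\to2\re\sum_{i\in I_*}\gamma_i\alpha_ik_i^2
 \int_{S^2_-}e^{ik_i(\theta\cdot x-t)}e_i(k_i,\theta)\,d\theta,
\label{limit}
\end{equation}
where $\gamma_i=2\Gamma(1+1/p)b_i^{-1/p}$ if $k_i<B$, and $\gamma_i$ is half of
this if $k_i=B$. If $\alpha_i\ne0$ for some $i\in I_*$, the reflected fraction
of the energy of $U_n$ is
\begin{equation}
M\Big(1-\frac1{2pn}+o(1/n)\Big). \label{rate}
\end{equation}
\end{theorem}

Proof. Choose small intervals $J_i\subset[0,B]$ about the $k_i$. Outside these
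intervals, and inside them on the orthogonal complement of the $e_i(k)$, the
norm of $a(k)$ is at most some $M'<M$. Hence
\[
M^{-n}f_n=\sum_i1_{J_i}\,(\mu_i/M)^n\langle f_0,e_i\rangle e_i
  +O((M'/M)^n).
\]
In the $i$th term put $k=k_i+n^{-1/p_i}s$. The term is then bounded by
$C\exp(-b_i|s|^{p_i}/2)$, and it converges pointwise to
$\alpha_i\exp(-b_i|s|^{p_i})e_i(k_i)$. Dominated convergence gives
(\ref{shape}); the terms with $p_i<p$ are absorbed in the error. Inserting
(\ref{shape}) with $r=1$ into (\ref{free}) gives (\ref{limit}).

The reflected fraction is $M(1-Q_n)$, where
\[
Q_n=\int\langle(I-a/M)f_n,f_n\rangle k^4dk\Big/\int\|f_n\|^2k^4dk .
\]
Make the same substitution in both integrals. In the numerator the $i$th term
has the extra factor $1-\mu_i/M\sim b_i|s|^{p_i}/n$. Over either a line or a
half-line,
$\int b|s|^pe^{-2b|s|^p}ds=(2p)^{-1}\int e^{-2b|s|^p}ds$.
Therefore $nQ_n\to1/(2p)$. QED

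\subsection{Dependence of the Largest Eigenvalue on the Medium}

For $f,g\in\mathcal H$, define the bilinear form
\[
\beta(k;f,g)=\int_{S^2_+}(Rf)(\theta)g(-\theta)\,d\theta
 =i\kappa\int(Eg)\,q\,(I-k^2Gq)^{-1}Ef\,dx .
\]
It is symmetric, because the kernel of $G$ is symmetric. Its derivative with
respect to $q$ in the direction $h$ is $i\kappa\int hu_fu_g$. In particular,
\begin{equation}
\partial_h\re\beta(k;f,f)=\int h\,\Phi(k,f)\,dx,\qquad
\Phi(k,f)=-\kappa\im(u_f^2). \label{grad}
\end{equation}

Let $(Yf)(\theta)=\overline{(Rf)(-\theta)}$. Then $Y$ is antilinear on
$\mathcal H$, and $\beta(k;f,g)=\langle g,Yf\rangle$. The symmetry of $\beta$
shows that $Y^2=a$ and that $Y$ is symmetric for the real inner product
$\re\langle\cdot,\cdot\rangle$. Hence, when $\lambda>0$,
\begin{equation}
\sqrt{\lambda(k)}=\max_{\|f\|=1}\re\beta(k;f,f), \label{var}
\end{equation}
and the maximizers are the unit vectors of the real space
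$V(k)=\ker(Y-\sqrt\lambda)$. The top eigenspace of $a$ is $V\oplus iV$, so
$\dim_{\mathbb R}V$ is the multiplicity of $\lambda$. Each $f\in V$ equals
$\lambda^{-1/2}Yf$, and is therefore the restriction of a real-analytic
function on the sphere.

\begin{lemma}
Assume that $0<M<1$, and let $\mathcal M$ be the set of pairs $(k,f)$ with
$k\in[0,B]$, $\lambda(k)=M$, $f\in V(k)$ and $\|f\|=1$.

(a) For $(k,f)\in\mathcal M$, the restriction of $\Phi(k,f)$ to $\Omega$
determines $k$, and determines $f$ up to sign.

(b) Suppose that $\lambda(k_0)=M$ is simple, and let $f_k\in V(k)$ be a smooth
unit vector for $k$ near $k_0$. Then $\frac d{dk}\Phi(k,f_k)$, at $k=k_0$, does
not vanish identically in $\Omega$.
\end{lemma}

Proof. Let $\theta\in S^2_+$ be neither vertical nor horizontal, and put
$\zeta=e^{-ikr}f(-\theta)$. Stationary phase gives
\[
Ef(r\theta)=-\frac{2\pi}{ikr}\,\zeta+o(1/r),\qquad r\to\infty;
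\]
the equator contributes only $O(r^{-3/2})$. The scattered field is
$2\pi(ikr)^{-1}e^{ikr}Rf(\theta)+o(1/r)$, and
$Rf(\theta)=\sqrt\lambda\,\overline{f(-\theta)}$. Therefore
\[
u_f(r\theta)=\frac{2\pi}{ikr}\big(\sqrt\lambda\,\bar\zeta-\zeta\big)+o(1/r),
\]
and so
\begin{equation}
\Phi(r\theta)=\frac{k(1-\lambda)}{2r^2}
  \im\big(e^{-2ikr}f(-\theta)^2\big)+o(r^{-2}). \label{far}
\end{equation}
The function $\Phi$ is real-analytic outside a closed ball that contains the
support of $q$ and is contained in $\Omega$. Its values in $\Omega$ thus
determine the expansion (\ref{far}). Since $\lambda<1$, this expansion
determines $k$ and $f^2$. By analyticity, $f^2$ determines $f$ up to sign. This
proves (a).

For (b), note that $f_k=\lambda^{-1/2}Yf_k$ is smooth in $(k,\theta)$. Apply
the same stationary phase formula to each term of
$\frac d{dk}Ef_k=E\partial_kf_k+i\sum x_jE(\theta_jf_k)$, and differentiate the
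scattered field under the integral sign. The result is
$\frac d{dk}u_{f_k}=2\pi k^{-1}(\sqrt\lambda\,\bar\zeta+\zeta)+o(1)$. Hence
\[
\frac d{dk}\Phi(r\theta)=-\frac{k(1-\lambda)}r\re\zeta^2+o(1/r).
\]
This is not identically zero, and (b) follows by analytic continuation. QED

\medskip
The factor $1-\lambda$ in (\ref{far}) is the reason that the cases $M<1$ and
$M=1$ behave differently.

\subsection{Generic Simplicity of the Zeros of $D$}

The next lemma is an analogue of the generic simplicity of resonances
\cite{KZ}. Our proof compares the first and second variations of $\log D$.

\begin{lemma}
Given a medium $q$, an integer $l\geq0$ and $\epsilon>0$, there is
$h\in C_0^\infty(\Omega)$ with $\|h\|_{C^l}<\epsilon$ such that the zeros of
$D(\cdot\,;q+h)$ in $[0,B]$ are simple and different from $B$.
\end{lemma}

Proof. Choose a disc containing $[0,B]$ with no zero of $D$ on its boundary.
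After decreasing $\epsilon$, we may assume that all the media $q+h$ have the
same number of zeros in the disc, counted with multiplicity. Among them choose
one with the largest number of distinct zeros, and call it $q$ again. Under
further small perturbations its zeros cannot split.

Let $k_0$ be one of these zeros and $m$ its multiplicity. For
$h,h'\in C_0^\infty(\Omega)$, we then have near $k_0$
\[
D(k;q+sh+s'h')=(k-k_0(s,s'))^m\,D_1(k,s,s'),
\]
where $k_0(s,s')$ and $D_1$ are smooth, and $D_1$ is holomorphic in $k$ and
nonzero. Put $\mathcal G=(I-k^2Fq)^{-1}k^2F$. Differentiating $\log D$ in two
ways at $s=s'=0$, we obtain
\begin{align}
\tr\big((\mathcal G-k^2F)h\big)&=\frac{m\,\partial_hk_0}{k-k_0}+O(1),
  \label{first}\\
\tr(\mathcal Gh\mathcal Gh')&=
  \frac{m\,\partial_hk_0\,\partial_{h'}k_0}{(k-k_0)^2}
  +O(|k-k_0|^{-1}). \label{second}
\end{align}

Since $(I-k^2Fq)^{-1}=I+\mathcal Gq$, the operator $\mathcal G$ has a pole at
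$k_0$, of some order $\nu\ge1$. Its leading coefficient $Z\neq0$ has finite
rank and satisfies $Z=k_0^2FqZ=k_0^2ZqF$. The kernel $Z(x,y)$ is therefore
continuous, and solves $\Delta u+k_0^2(1+q)u=0$ in each variable. By unique
continuation, the set where $Z\ne0$ is open and dense in $\Omega\times\Omega$.
Consequently $Z(x,y)Z(y,x)\not\equiv0$.

For suitable $h$ and $h'$, the left side of (\ref{second}) thus has a pole of
order $2\nu$. Hence $\nu=1$. Comparing coefficients in (\ref{first}) and
(\ref{second}), we find $m\tr(ZhZh')=\tr(Zh)\tr(Zh')$ for all $h$ and $h'$.
This means that
\[
m\,Z(x,y)Z(y,x)=Z(x,x)Z(y,y).
\]
It follows that $Z(x,x)\not\equiv0$, and setting $y=x$ gives $m=1$.

Finally, $\partial_hk_0=\tr(Zh)$ is nonzero for some $h$. So a zero at $B$ can
be moved by one more small perturbation. QED

\subsection{The Generic Case}

\begin{theorem}
Fix $B>0$. The regular media form an open set, on which the type and the number
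of zeros of $D$ in $(0,B)$ are locally constant. For every medium $q$, every
integer $l\geq0$ and every $\epsilon>0$, there is $h\in C_0^\infty(\Omega)$
with $\|h\|_{C^l}<\epsilon$ such that $q+h$ is regular.
\end{theorem}

Proof. The conditions of type I are stable under perturbations of $a(k)$ that
are small together with two derivatives. Simple real zeros of $D$ stay simple
and real, because nonreal zeros occur in conjugate pairs. The first assertion
therefore follows from Lemma 1.

For the second, we may assume that $q\ne0$ and that the conclusion of Lemma 3
holds for $q$. If $D$ has a zero in the band, then $q$ is of type II. Otherwise
$0<M<1$, and this persists under small perturbations. We make two of them.

{\it First perturbation: the eigenvalue becomes simple.} The set $\mathcal M$
is a finite union of finite-dimensional spheres, and $\Phi$ is quadratic in
$f$. So $\Phi(\mathcal M)$ is a compact subset of a finite-dimensional space of
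continuous functions on $\Omega$. Some linear functional attains its maximum on
this set at only one point; take, for example, a point farthest from the origin
in a Euclidean norm. Every linear functional on the space is integration
against some $h\in C_0^\infty(\Omega)$. By Lemma 2(a), there is thus an $h$ for
which $\int h\Phi$ is maximal on $\mathcal M$ only at two points
$(k_*,\pm f_*)$.

For $t>0$, let $(k_t,f_t)$ be any maximizer of $\re\beta_{q+th}(k;f,f)$ over
$k\in[0,B]$ and $\|f\|=1$. By (\ref{grad}), uniformly in $k$ and $f$,
\[
\re\beta_{q+th}(k;f,f)=\re\beta_q(k;f,f)+t\int h\Phi(k,f)+O(t^2).
\]
As $t\to0$, the compactness of $R$ shows that every weak limit point of
$(k_t,f_t)$ lies in $\mathcal M$. It is then a strong limit point. Comparison
with the value at $(k_*,f_*)$ gives
\[
\int h\Phi(k_t,f_t)\ge\int h\Phi(k_*,f_*)-O(t).
\]
So the only possible limit points are $(k_*,\pm f_*)$. If the top eigenvalue at
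$k_t$ were multiple, we could choose $f_t$ with
$\re\langle f_t,f_*\rangle=0$. For small $t$ this is impossible. Replacing $q$
by $q+th$, we may therefore assume that the top eigenvalue is simple at each of
the maximizing frequencies $k_1,\dots,k_m$.

{\it Second perturbation: the maximum becomes unique and nondegenerate.} By
Lemma 2, we can choose $h\in C_0^\infty(\Omega)$ so that the numbers
$\int h\Phi(k_j,f_{k_j})$ are distinct and
$\frac d{dk}\int h\Phi(k,f_k)\ne0$ at each $k_j$. These conditions exclude only
finitely many proper subspaces. Put $\sigma(k,s)=\lambda(k;q+sh)^{1/2}$. By
(\ref{grad}) and (\ref{var}), $\partial_s\sigma(k,0)=\int h\Phi(k,f_k)$ near
each $k_j$. Hence there is a neighborhood $\mathcal N$ of $\{k_1,\dots,k_m\}$
with the following properties for all small $s$. The top eigenvalue is simple
and $\sigma$ is smooth on $\mathcal N$; all maximizing frequencies lie in
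$\mathcal N$; the function $\partial_s\sigma(\cdot,s)$ is injective on
$\mathcal N$; and $\partial_k\partial_s\sigma\ne0$ there.

The function $s\mapsto\max_{0\le k\le B}\sigma(k,s)$ is Lipschitz, and so is
differentiable almost everywhere. At a point of differentiability its
derivative equals $\partial_s\sigma(k,s)$ for every maximizer $k$. By
injectivity, the maximizer is unique. Next, the set $\{\partial_k\sigma=0\}$ is
a smooth curve. Sard's theorem, applied to its projection on the $s$ axis,
shows that for almost every $s$ all critical points of $\sigma(\cdot,s)$ in
$\mathcal N$ are nondegenerate. Lastly, if $B\in\mathcal N$, then
$\partial_k\sigma(B,s)$ vanishes for at most one $s$. Thus $q+sh$ is of type I
for almost every small $s$. QED

\begin{corollary}
Consider initial densities with all $\alpha_i\ne0$; for each nonzero medium
these form an open dense subset of $C([0,B];\mathcal H)$.

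(a) For a medium of type I, the limit (\ref{limit}) has exactly one frequency.
For a medium of type II, $p=2$, and the frequencies in the limit are exactly
the zeros of $D$ in $(0,B)$.

(b) Let $q_0$ be a medium, $\epsilon>0$ and $B\ge1$. Among the regular media
within distance $\epsilon$ of $q_0$, the largest number of frequencies in the
limit lies between $c\,\epsilon^{3/2}B^3-1$ and $CB^3$. Here $c>0$ is absolute,
and $C$ does not depend on $B$.

(c) For all $N$ and $B$, there is a nonempty open set of regular media whose
limit has at least $N$ frequencies. For suitable $B$, this set contains smooth
media of arbitrarily small prescribed contrast. The union of these open sets
over $B$ can be taken to be dense.
\end{corollary}

Proof. For type I there is only one branch $\mu_i$. For type II, each $1-\mu_i$
is nonnegative on both sides of $k_i$, so $p_i\ge2$. By (\ref{Da}), the sum of
the $p_i$ over the branches at one frequency is twice the order of the zero of
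$D$, and hence is $2$. So there is exactly one branch at each zero, and it has
$p_i=2$. Part (a) now follows from Theorem 3.

By Lemma 1, the $N$ changes of sign given by Theorem 2 persist in a
neighborhood of the medium constructed there. By Theorem 4, the regular media
are open and dense in this neighborhood. They are of type II and have at least
$N$ zeros in the band. Together with Theorem 1, this gives (b) and (c). QED

\section{Appendix: Reflection at High Frequencies}

\begin{theorem}
Let $q$ be a medium that is of class $C^2$, and not identically zero, in some
half-space $\{x_3>z\}$ or $\{x_3<z\}$. Then
\[
\limsup_{k\to\infty}\lambda(k)=1 .
\]
\end{theorem}

The proof has two parts. We first show that some ray changes its vertical
direction, and we then send a wave packet along that ray. The first part is a
rigidity statement for horizontal plane waves. Rigidity theorems that use the
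full response to plane waves are proved in \cite{ORS}; here we use only the
direction in which the rays leave.

We begin with a reduction. Since $T-I$ is compact, $T^*T$ and $TT^*$ have the
same spectrum. The unitarity of $S$ therefore gives
\begin{equation}
\|P_+SP_-\|=\|P_-SP_+\|=\sqrt\lambda. \label{sym}
\end{equation}
Thus $\lambda$ is unchanged by the reflection $x_3\mapsto-x_3$, and it is also
unchanged by translations. We may assume that the highest point of the support
of $q$ lies on $x_3=0$, that the support lies in $\{|x|<L\}$, and that $q$ is
$C^2$ in $\{x_3\ge-2d\}$ for small $d>0$.

\subsection{A Ray That Turns}

Let $\eta$ be the supremum of $|\nabla^2q|$ in $\{x_3\ge-2d\}$. Since $q$
vanishes for $x_3\geq0$, we have $\eta\to0$ as $d\to0$. Put
$\tilde q=\chi(x_3/d)q$, where $\chi$ is smooth, equals $1$ on $[-1,\infty)$,
and vanishes on $(-\infty,-3/2]$. Then $|\nabla\tilde q|\le C\eta d$ and
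$|\nabla^2\tilde q|\le C\eta$. In this subsection, constants do not depend on
$d$.

For a unit vector $\omega$, consider the rays $\ddot x=\frac12\nabla\tilde q(x)$
with $x(s)=y+s\omega$ for $s\le-L$, where $y\perp\omega$. For $|s|\le5L$, the
differences $x-y-s\omega$ and $\dot x-\omega$ are $O(\eta d)$, and their first
derivatives in $(y,s)$ are $O(\eta)$. For small $d$ the rays therefore cover
the slab $|\omega\cdot x|\le4L$ diffeomorphically. By Hamilton--Jacobi theory,
$\dot x=\nabla\tau_\omega(x)$ in the slab, where
$\tau_\omega=\omega\cdot x+\phi_\omega$ is of class $C^2$ and
\[
|\nabla\tau_\omega|^2=1+\tilde q,\qquad|\nabla^2\phi_\omega|\le C\eta .
\]
The function $\phi_\omega$ vanishes for $\omega\cdot x\le-L$, and at distance
more than $2L$ from the axis $\mathbb R\omega$. If $\omega$ is horizontal, it
also vanishes for $x_3\ge0$.

\begin{lemma}
If $d$ is small, there are a horizontal $\omega$ and a point $x$ with
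$\omega\cdot x=2L$ and $x_3\ge-d/2$ at which $\partial_3\phi_\omega\ne0$.
\end{lemma}

Proof. Suppose not. Let $X$ be the set of pairs $(\omega,x)$ with $\omega$
horizontal, $|\omega\cdot x|\le2L$, and $x_3\ge-d/2$. Integrating downward from
$x_3=0$, we see that $\phi_\omega=0$ on the face $\omega\cdot x=2L$ of $X$, as
well as on the opposite face. On $X$ the eikonal equation reads
\begin{equation}
2\,\omega\cdot\nabla\phi_\omega=q-Q_\omega,\qquad
Q_\omega=|\nabla\phi_\omega|^2 . \label{eik}
\end{equation}
So the integral of $q$ along any horizontal line at height $x_3\ge-d/2$ equals
the integral of $Q_\omega$ along the part of that line lying in the slab
$|\omega\cdot x|\le2L$. Let $\hat q(\xi,x_3)$ be the Fourier transform in the
horizontal variables. The Fourier slice theorem and the Cauchy--Schwarz
inequality give
\begin{equation}
\int_{-d/2}^\infty\int_{\mathbb R^2}\frac{|\hat q(\xi,x_3)|^2}{|\xi|}
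  \,d\xi\,dx_3\le C\|Q\|^2_{L^2(X)}. \label{slice}
\end{equation}

Integrating (\ref{eik}) from the face $\omega\cdot x=-2L$, we get
\[
2\phi_\omega(x)=\int_0^{4L}q(x-s\omega)\,ds
  -\int_0^{\omega\cdot x+2L}Q_\omega(x-s\omega)\,ds .
\]
The first term is obtained from $q$ by a Fourier multiplier of modulus at most
$\min(4L,2/|\omega\cdot\xi|)$. The integral of the square of this bound over
the circle of directions $\omega$ is at most $C/|\xi|$. By (\ref{slice}),
\begin{equation}
\|\phi\|_{L^2(X)}\le C\|Q\|_{L^2(X)}. \label{one}
\end{equation}

For the reverse inequality we use a pointwise interpolation estimate of the
kind found in \cite{MS}. Let $g$ be $C^2$ on $[t_0,\infty)$, and put
$g^*(t)=\sup_{\ell>0}\ell^{-1}\int_t^{t+\ell}|g|$. Averaging Taylor's formula
over $[t,t+\ell]$ gives $|g'(t)|\le4g^*(t)/\ell+\ell\|g''\|_\infty$. Optimizing
in $\ell$, we get $g'^2\le16\|g''\|_\infty g^*$. By the Hardy--Littlewood
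maximal theorem,
\[
\|g'^2\|_2\le C\|g''\|_\infty\|g\|_2 .
\]
Apply this to $\phi_\omega$ along the upward vertical direction, along the
horizontal direction perpendicular to $\omega$, and along $-\omega$. In the
last case $\phi_\omega$ is extended by zero. We obtain
\begin{equation}
\|Q\|_{L^2(X)}\le C\eta\|\phi\|_{L^2(X)}. \label{two}
\end{equation}
For small $\eta$, (\ref{one}) and (\ref{two}) force $\phi=0$ on $X$. By
(\ref{eik}), $q$ then vanishes for $x_3\ge-d/2$. This contradicts the position
of its support. QED

\medskip
The ray given by Lemma 4 enters horizontally and leaves with a nonzero vertical
component. It moves vertically by only $O(\eta d)$ while $|s|\le5L$, so it
stays in $\{x_3>-d\}$, where $\tilde q=q$. Now tilt $\omega$ slightly, so that
$\omega_3$ has the sign opposite to that of the outgoing vertical component.
Write $\tau=\tau_\omega$, let $x^\pm$ be the points of the tilted ray on the
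planes $\omega\cdot x=\pm2L$, and put $\theta^\pm=\nabla\tau(x^\pm)$. These are
unit vectors, and
\begin{equation}
\theta_3^-\theta_3^+<0,\qquad\pm\theta^\pm\cdot x^\pm>L. \label{turn}
\end{equation}
Near the ray we have $\tau\in C^2$ and $|\nabla\tau|^2=1+q$.

\subsection{A Wave Packet That Follows the Ray}

Proof of Theorem 5. By (\ref{turn}), we can fix caps $\mathcal C^\pm$ about
$\theta^\pm$, lying in opposite open hemispheres, such that
$\pm\theta\cdot x>L$ for $\theta\in\mathcal C^\pm$ and $x$ near $x^\pm$. Let
$\epsilon>0$. Below, constants are independent of $\epsilon$.

Let $t_1$ be the time in which the $C^1$ vector field $\nabla\tau/(1+q)$
carries $x^-$ to $x^+$, and put
\[
\mathcal LA=2(1+q)\partial_tA+2\nabla\tau\cdot\nabla A+(\Delta\tau)A .
\]
There is a smooth amplitude $A(t,x)$, supported in a thin tube about the ray,
with the following properties. It satisfies $\|A(0)\|_2=1$ and
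$\int_0^{t_1}\|\mathcal LA\|_2\,dt\le\epsilon$. Its supports at times $0$ and
$t_1$ are so close to $x^-$ and $x^+$ that
$|\nabla\tau-\theta^\mp|\le\epsilon$ on them, respectively. To construct $A$,
replace $\Delta\tau$ by a smooth uniform approximation, solve the resulting
transport equation along characteristics, and mollify the $C^1$ solution.

Put $W=\nu^{-1}Ae^{i\nu(\tau-t)}$. Then
\[
\big((1+q)\partial_t^2-\Delta\big)W=e^{i\nu(\tau-t)}
 \Big(-i\mathcal LA+\nu^{-1}\big((1+q)\partial_t^2-\Delta\big)A\Big).
\]
We take $\nu$ large, depending on $\epsilon$. The energy of $W$ at time $0$ is
then bounded above and below. By the energy inequality, $W$ differs by
$O(\epsilon)$ in the energy norm, for $0\le t\le t_1$, from the exact solution
with the same initial data. In particular $\|A(t_1)\|_2\le C$.

Let $t^-=0$ and $t^+=t_1$. The free wave with the Cauchy data of $W$ at time
$t^\pm$ has the density
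\begin{equation}
f^\pm(k,\theta)=\frac{e^{ikt^\pm}}{2(2\pi)^3}
 \Big(\widehat W+\frac ik\,\widehat{\partial_tW}\Big)(t^\pm,k\theta),
\label{dens}
\end{equation}
where the hat now denotes the Fourier transform in $\mathbb R^3$. Put
$\psi=\nu W(t^\pm)$. Up to a constant factor, a phase, and an error of energy
norm $O(1/\nu)$, the function $kf^\pm$ equals $(1+k/\nu)\hat\psi(k\theta)$.
Outside the set $\{k\ge\nu/2,\ \theta\in\mathcal C^\pm\}$ we have
$|1+k/\nu|\le C|k\theta/\nu-\theta^\pm|$. Moreover, by Plancherel's theorem,
\[
\|(\xi/\nu-\theta^\pm)\hat\psi\|_2\le
 C\|(\nabla\tau-\theta^\pm)A(t^\pm)\|_2+O(1/\nu)\le C\epsilon .
\]
So the part of $f^\pm$ outside that set has energy norm $O(\epsilon)$.

Let $U^\pm$ be the free wave with density $g^\pm=1_{\mathcal C^\pm}f^\pm$. By
(\ref{dens}), for fixed $\theta$ the $k$ integral in (\ref{free}) is a sum of
derivatives of Radon transforms of the Cauchy data, evaluated at
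$\theta\cdot x-(t-t^\pm)$. It vanishes unless this number equals
$\theta\cdot y$ for some $y$ in the support of $A(t^\pm)$. By the choice of the
caps, it follows that in $\{|x|\le L\}$ the wave $U^-$ vanishes for $t\le0$,
and $U^+$ vanishes for $t\ge t_1$. For those times, $U^-$ and $U^+$ solve
(\ref{wave}) exactly.

Let $U$ be the solution of (\ref{wave}) that equals $U^-$ for $t\le0$. In the
energy norm it is within $O(\epsilon)$ of $W$ at time $0$, and hence at time
$t_1$. It is therefore within $O(\epsilon)$ of $U^+$ at time $t_1$, and by
conservation of energy at all later times. This means that
\[
\Big(\int\|S(k)g^-(k)-g^+(k)\|^2k^4dk\Big)^{1/2}\le C\epsilon .
\]
The densities $g^-$ and $g^+$ are supported in opposite hemispheres. The energy
norm of $g^-$ is bounded below, and its part in $\{k<\nu/2\}$ is
$O(\epsilon)$. With (\ref{sym}) we conclude that
\[
\sup_{k\ge\nu/2}\sqrt{\lambda(k)}\ge1-C\epsilon .
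\]
Since $\nu$ can be arbitrarily large and $\epsilon$ arbitrarily small, the
theorem follows. QED

\end{document}
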